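\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Imm}{Im}

\title[Fibered Calabi-Yau threefolds and periodic multisections]{Abelian fibered Calabi-Yau threefolds with automorphisms of positive entropy and periodic multisections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{14J32, 14J50}

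\begin{document}

\begin{abstract}
Oguiso proved that exactly one abelian fibered Calabi-Yau threefold has an automorphism of positive entropy compatible with the fibration. We give an elementary proof, in which the fibration is recovered from a single curve of periodic points. It uses neither the classification of $c_2$-contractions, nor the characterization of torus quotients by Chern classes, nor the cone and base point free theorems. We also shorten the proof of the companion theorem on elliptic fibrations.
\end{abstract}

\maketitle

\section{Introduction}

An automorphism of positive entropy puts strong restrictions on a projective manifold. For surfaces, the possible birational types were determined by Cantat \cite{Ca99}. Much less is known for threefolds (see \cite{OT15} for examples). Oguiso \cite{Og24} discovered that for a Calabi-Yau threefold fibered by abelian surfaces, one such automorphism determines both the threefold and the fibration. The purpose of this paper is to prove his theorem directly, by classical means.

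\medskip

All varieties are complex, and our terminology follows \cite{Og24}. A {\it Calabi-Yau threefold} is a simply connected smooth projective threefold with trivial canonical bundle. A {\it fibration} $f : X \to B$ is a surjective morphism with connected fibers onto a normal projective variety. It is {\it abelian} (resp.\ {\it elliptic}) if its general fiber is an abelian surface (resp.\ an elliptic curve). No section is required. We write $\Aut(f)$ for the group of $g \in \Aut(X)$ such that $f \circ g = g_B \circ f$ for some $g_B \in \Aut(B)$, and $\Bir(f)$ for its birational analogue. The first dynamical degree $d_1(g)$ is a birational invariant \cite{DS05}. For an automorphism it is the spectral radius of $g^*$ on the space $N^1(X)_{\R}$ of numerical divisor classes, and {\it positive entropy} means $d_1(g) > 1$.

\begin{example}\label{ex1}
Let $\omega = e^{2\pi i/3}$ and $E_\omega = \C/\Z[\omega]$. The quotient $\overline{X}_3 = E_\omega^3/\langle \omega \rangle$ by the scalar action has $27$ singular points. Their blow-up $\pi_3 : X_3 \to \overline{X}_3$ replaces each by a plane $\P^2$, and $X_3$ is a Calabi-Yau threefold \cite{Be83}. The third projection of $E_\omega^3$ induces an abelian fibration
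$$\varphi_3 : X_3 \to E_\omega/\langle \omega \rangle = \P^1.$$
\end{example}

The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.2]{Og24}}]\label{main1}
Let $f : X \to B$ be an abelian fibration on a Calabi-Yau threefold. If some $g \in \Aut(f)$ has positive entropy, then there are isomorphisms $X \simeq X_3$ and $B \simeq \P^1$ which carry $f$ to $\varphi_3$.
\end{theorem}

The proof in \cite{Og24}, the only one we know of, constructs a nef and big class orthogonal to $c_2(X)$. Miyaoka's inequality \cite{Mi87}, Kawamata's description of the nef cone \cite{Ka88} and the base point free theorem turn this class into a birational contraction. The conclusion is then read off from the Oguiso--Sakurai classification \cite{OS01} of such contractions and of the fibrations on their targets. That classification rests in turn on the theorem of Shepherd-Barron and Wilson \cite{SW94} on threefolds with trivial Chern classes.

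We use none of these results. Our argument has three steps.
\begin{enumerate}
\item The periodic points of $g$ in the smooth fibers sweep out infinitely many curves. By the implicit function theorem these are smooth and disjoint, and almost all of them are transverse to the reduced singular fibers.
\item On a suitable such curve $C$, the volume form of $X$ induces a smooth metric of non-negative curvature. It follows that $C$ is elliptic, and that the smooth part of $f$ becomes a product over the universal cover of $C$.
\item Each local monodromy of this product has three eigenvalues of the same order and of product $1$. So this order is odd, which leads to $X_3$.
\end{enumerate}
Simple connectedness is needed only to know that $B = \P^1$. Thus the proof applies to every abelian fibration over $\P^1$ on a smooth projective threefold with trivial canonical bundle.

Several ingredients have precedents, although we prove them here. The reduction to $g_B = \id$ by counting singular fibers is taken from \cite{Og24}, where the count is quoted from \cite{VZ01}. That $g$ has positive entropy on the fibers is a case of the product formula \cite{DN11}. The finiteness of the local monodromy in Lemma \ref{lem33} is essentially a case of a theorem of Favre and Kuznetsova \cite[Theorem A]{FK23}, proved there with N\'eron models and semistable reduction. The sign of the curvature in step (2) goes back to Griffiths \cite{Gr70}; see \cite{To10} and \cite{TZ14} for Calabi-Yau fibrations. Lemma \ref{lem36} uses the usual method for comparing minimal models (cf.\ \cite{Ko89}).

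\medskip

The paper \cite{Og24} contains a second, independent theorem. An elliptic fibration $f : X \to B$ on a Calabi-Yau threefold is {\it of Type $II_0$} if $(c_2(X).f^*H) = 0$ for an ample divisor $H$ on $B$.

\begin{theorem}[{\cite[Theorem 1.5]{Og24}}]\label{main2}
Let $f : X \to B$ be an elliptic fibration on a Calabi-Yau threefold, and let $g \in \Bir(f)$ satisfy $d_1(g) > 1$. Then the general fibers of $f$ are mutually isomorphic. Moreover:
\begin{enumerate}
\item $f$ is birational, as a fibration, to a Calabi-Yau fibration $X' \to B'$ of Type $II_0$ for which the induced map $g_{B'}$ is an automorphism with $d_1(g_{B'}) > 1$.
\item If $g \in \Aut(f)$, this fibration can be taken to be $\nu \circ f : X \to B'$ for a birational morphism $\nu : B \to B'$.
\end{enumerate}
\end{theorem}

We include a proof for completeness. Here the gain is modest: we keep Oguiso's outline and three of the results he quotes, but avoid the Zariski decomposition and the classification of fibrations of Type $II_0$.

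After the preliminaries of Section \ref{sect2}, Theorems \ref{main1} and \ref{main2} are proved in Sections \ref{sect3} and \ref{sect4} respectively.

\section{Preliminaries}\label{sect2}

\subsection{Hyperbolic automorphisms of abelian surfaces}\label{sub21}

An automorphism $g$ of an abelian surface $A$ is an affine map. Its linear part acts on $V = H_1(A, \R) \simeq \C^2$ with eigenvalues $\alpha, \beta$ such that $|\alpha\beta| = 1$. We call $g$ {\it hyperbolic} if $|\alpha| > 1 > |\beta|$, and then write $V = V_+ \oplus V_-$ for the decomposition into eigenlines.

\begin{lemma}\label{lem21}
Let $g$ be hyperbolic.
\begin{enumerate}
\item $\Fix(g^n)$ is finite and non-empty for all $n \ge 1$, and periodic points are dense.
\item Every $g$-invariant proper closed analytic subset of $A$ is finite.
\item Let $\gamma$ be a real affine automorphism of $A$ of finite order, whose linear part $L$ preserves $V_+$, $V_-$ and their orientations. Then $L|_{V_+}$ and $L|_{V_-}$ have the same order. If $\gamma \ne \id$, then $\Fix(\gamma)$ is finite.
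\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first claim holds because $\alpha^n, \beta^n \neq 1$. With a fixed point of $g$ as origin, all torsion points are periodic.

(2) Otherwise some $g^n$ preserves a curve $R$. Let $w_\pm$ be linear coordinates adapted to $V_\pm$. The integral $\int_R i\,dw_\pm \wedge d\overline{w}_\pm$ is unchanged when multiplied by $|\alpha|^{\pm 2n}$. So both integrals vanish and $R$ has area zero, which is absurd.

(3) The line $V_\pm$ contains no non-zero vector of the lattice $H_1(A, \Z)$, since $g^{\mp 1}$ contracts it. If $L^j$ is the identity on $V_\pm$, then $L^j - 1$ maps the lattice into $V_\mp$, so $L^j = 1$. Hence the two orders agree. Both restrictions are conjugate to plane rotations. Thus either $L - 1$ is invertible or $\gamma$ is a translation.
\end{proof}

\subsection{The area form on the base}\label{sub22}

Let $X$ be a smooth projective threefold with a nowhere vanishing holomorphic $3$-form $\Omega$, and let $f : X \to \P^1$ be an abelian fibration. Let $\Sigma$ be its set of critical values and $U = \P^1 \setminus \Sigma$. All fibers $X_t$ with $t \in U$ are abelian surfaces. Integration along them gives an area form
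$$\mu := f_*(i\,\Omega \wedge \overline{\Omega})$$
on $U$. Its total area is finite, because $X$ is compact.

Let $q : S \to U$ be a local biholomorphism from a connected Riemann surface on which the local system $H_1(X_{q(s)}, \Z)$ is constant. Choose a symplectic basis for the polarization given by an ample class of $X$. The normalized $1$-forms $dw_1, dw_2$ on the fibers have period matrix $(\tau(s), D)$, where $D$ is a constant diagonal matrix and $\tau$ is a holomorphic map from $S$ to the Siegel upper half space $\mathfrak{H}_2$ \cite[Chapter 8]{BL04}. The pullback of $\Omega$ is $dw_1 \wedge dw_2 \wedge \eta$ for a nowhere vanishing holomorphic $1$-form $\eta$ on $S$. The period lattice has covolume $\det D \cdot \det \Imm \tau$. Therefore
\begin{equation}\label{eq21}
q^*\mu = c \,\det(\Imm \tau)\; i\,\eta \wedge \overline{\eta}
\end{equation}
for a constant $c > 0$.

Recall that $\mathfrak{H}_2$ is biholomorphic to the unit ball, for the operator norm, in the space of symmetric matrices. So holomorphic maps $\C \to \mathfrak{H}_2$ are constant. By Riemann's theorem and the maximum principle, a holomorphic map from a punctured disc to $\mathfrak{H}_2$ extends to a holomorphic map from the disc to $\mathfrak{H}_2$.

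\begin{lemma}\label{lem22}
$\Sigma$ has at least three points.
\end{lemma}

\begin{proof}
Otherwise we may assume $\C^* \subset U$ and take $q = \exp : \C \to U$. Then $\tau$ is constant. Write $\eta = h(z)dz$. Since $q$ is injective on discs of radius $1$, \eqref{eq21} bounds the integrals of $|h|^2$ over these discs uniformly. By the mean value inequality $h$ is bounded, hence a non-zero constant. Then the strip $0 < \Imm z < 2\pi$ has infinite area, although it embeds in $U$.
\end{proof}

\subsection{Birational maps}\label{sub23}

A birational map between smooth projective threefolds with trivial canonical bundles is a local isomorphism wherever it is defined. Indeed, the pullback of a non-zero holomorphic $3$-form extends by Hartogs' theorem, and so vanishes nowhere. In particular, such a map contracts no divisor.

We also use the negativity lemma \cite[Lemma 3.39]{KM98} in the following form. {\it Let $r : Y \to X$ be a birational morphism of smooth projective varieties, and $F$ an effective $r$-exceptional divisor of non-negative degree on all curves contracted by $r$. Then $F = 0$.}

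\section{Proof of Theorem \ref{main1}}\label{sect3}

Since $X$ has no non-zero holomorphic $1$-form, $B = \P^1$. We use the notation of Subsection \ref{sub22}, and fix a smooth fiber $A = X_{t_0}$.

\begin{lemma}\label{lem31}
After $g$ is replaced by a power, $f \circ g = f$, and $g$ is hyperbolic on every smooth fiber, with eigenvalues $\alpha, \beta$ independent of the fiber.
\end{lemma}

\begin{proof}
A power of $g_B$ fixes $\Sigma$ pointwise, and so is the identity by Lemma \ref{lem22}. Thus we may assume $f \circ g = f$. The eigenvalues on $X_t$ vary continuously among the roots of the characteristic polynomial of $g$ on $H_1(A, \Z)$, so they are constant.

Suppose $|\alpha| = |\beta| = 1$. Then all eigenvalues of $g^*$ on the local systems $R^jf_*\C|_U$ have modulus $1$. By the Leray spectral sequence, the same holds on $H^2(f^{-1}(U), \C)$. The kernel of $H^2(X, \C) \to H^2(f^{-1}(U), \C)$ is spanned by the components of the singular fibers, which $g$ permutes. Hence $d_1(g) = 1$, a contradiction.
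\end{proof}

Over a small disc $\D \subset U$, the implicit function theorem gives a holomorphic section consisting of fixed points of $g$. Taking it as origin identifies $f^{-1}(\D)$ with $(\R^4/\Z^4) \times \D$, on which $g$ acts by a constant matrix. Any other such section is constant in this trivialization. So the slices $\{a\} \times \D$ do not depend on the choices, and patch together to the {\it leaves} of a foliation of $f^{-1}(U)$, known as the Betti foliation. Following the leaves defines a monodromy action of $\pi_1(U, t_0)$ on $A$ by real affine maps commuting with $g$. Their linear parts preserve $V_\pm$ with their orientations, because these planes are complex lines in every fiber. For $b \in \Sigma$, let $\ell_b$ be a standard generator of $\pi_1(U, t_0)$ going around $b$, and let $\gamma_b$ be its monodromy.

We call an irreducible curve $C \subset X$ a {\it periodic multisection} if it dominates $\P^1$ and is fixed pointwise by some $g^n$ with $n \geq 1$. Over $U$, the algebraic set $\Fix(g^n)$ is a union of leaves and a finite unramified covering of $U$. Thus every periodic point of $A$ lies on a periodic multisection, and there are infinitely many of these curves.

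\begin{lemma}\label{lem32}
All but finitely many periodic multisections $C$ have the following property. At each point of $C$ over $\Sigma$, there are centered local coordinates $(x, y, z)$ on $X$ and a local coordinate on $\P^1$ in which
$$C = \{x = y = 0\}, \qquad f(x, y, z) = z^m.$$
In particular, the ramification index $m$ of $f|_C$ is the multiplicity of a component of a fiber.
\end{lemma}

\begin{proof}
Let $C \subset \Fix(g^n)$ be any periodic multisection. The eigenvalues of $dg^n$ at $p \in C$ are $\alpha^n, \beta^n, 1$ when $f(p) \in U$, and hence for all $p \in C$ by continuity. So $dg^n_p - 1$ has rank $2$, and near $p$ the set $\Fix(g^n)$ lies in a smooth curve. This also applies to the multiples of $n$. Therefore
\begin{itemize}
\item[$(*)$] $C$ is smooth, and meets no other irreducible curve fixed pointwise by a power of $g$.
\end{itemize}

Let $Z$ be the singular locus of the reduced surface $f^{-1}(\Sigma)$. It is $g$-invariant, of dimension at most $1$. Suppose that infinitely many periodic multisections meet $Z$. As they are disjoint, they cut out infinitely many periodic points on some irreducible curve $Z_0 \subset Z$. A power of $g$ preserves $Z_0$, and an automorphism of an irreducible projective curve with infinitely many periodic points has finite order. So a power of $g$ fixes $Z_0$ pointwise, contradicting $(*)$.

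Now let $C$ be disjoint from $Z$, and let $p \in C$ lie over $\Sigma$. The reduced fiber is smooth at $p$, so $f = z^m$ for a local function $z$ with $z(p) = 0$ and $dz_p \neq 0$. Then $z \circ g^n = \epsilon z$ with $\epsilon^m = 1$, and restriction to $C$ shows that $\epsilon = 1$. Hence $dz_p$ kills the eigenvectors of $dg^n_p$ for $\alpha^n$ and $\beta^n$. It cannot also kill the third eigenline $T_pC$. So $z$ is a coordinate on $C$, and we take for $x, y$ local equations of $C$.
\end{proof}

\begin{lemma}\label{lem33}
Each $\gamma_b$ has finite order $m_b$. There is a periodic multisection $C$ as in Lemma \ref{lem32} such that, for every $b \in \Sigma$, all ramification indices of $f|_C$ over $b$ equal $m_b$.
\end{lemma}

\begin{proof}
The ramification indices of $f|_C$ over $b$ are the lengths of the $\gamma_b$-orbits in the finite set $C \cap A$. Let $N$ be a common multiple of the multiplicities of all components of singular fibers. By Lemma \ref{lem32}, $\gamma_b^N$ fixes all but finitely many periodic points of $A$. These are dense, so $\gamma_b^N = \id$.

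By Lemma \ref{lem21} (3), only finitely many points of $A$ are fixed by some $\gamma_b^j$ with $b \in \Sigma$ and $0 < j < m_b$. Since periodic multisections are disjoint, we can choose $C$ to avoid these points.
\end{proof}

Fix such a $C$. Let $S$ be its universal cover, $q : S \to \P^1$ the induced map, and $S^\circ = q^{-1}(U)$. The group $\pi_1(S^\circ)$ is generated by the loops around the punctures. By Lemma \ref{lem33}, their images in $\pi_1(U)$ are exactly the conjugates of the $\ell_b^{m_b}$. So $\pi_1(S^\circ)$ is a normal subgroup of $\pi_1(U)$ acting trivially on $A$. The Galois group $\Gamma$ of $S^\circ \to U$ acts properly discontinuously on $S$, with quotient $\P^1$. It is generated by the images $\sigma_b$ of the $\ell_b$, and $\sigma_b$ has order $m_b$.

\begin{lemma}\label{lem34}
$C$ is an elliptic curve, so that $S = \C$. There is a biholomorphism
$$X \times_{\P^1} S^\circ \simeq A \times S^\circ$$
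over $S^\circ$ under which the leaves become the slices $\{a\} \times S^\circ$, and $\Omega$ becomes a constant multiple of $dw_1 \wedge dw_2 \wedge dz$.
\end{lemma}

\begin{proof}
Formula \eqref{eq21} holds on $S^\circ$, and $\tau$ extends to a map $S \to \mathfrak{H}_2$. Near a puncture $q$ is finite, so $q^*\mu$ has finite area. Thus $\eta$ is square integrable there, and extends holomorphically to $S$.

We claim that $\eta$ does not vanish at a puncture. Use the coordinates of Lemma \ref{lem32} on a small polydisc $\D^3 \subset X$ around the corresponding point of $C$. Let $\delta \subset \D \setminus \{0\}$ be any disc on which $q(z) = z^m$ is injective. Then $f^{-1}(q(\delta))$ contains $\D^2 \times \delta$, so
$$\int_\delta q^*\mu \;\ge\; \int_{\D^2 \times \delta} i\,\Omega \wedge \overline{\Omega} \;\ge\; c' \cdot {\rm area}(\delta).$$
Here $c' > 0$ is independent of $\delta$, because $\Omega$ has no zeros. So the density of $q^*\mu$ is bounded away from zero, and the claim follows.

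Hence $(f|_C)^*\mu$ extends to the area form of a smooth conformal metric on $C$. Writing locally $\eta = h\,dz$, its density is a constant times $\rho = |h|^2 \det \Imm \tau$. The function $-\log \rho$ is subharmonic, since $\Imm \tau$ is harmonic and $-\log\det$ is convex on positive definite matrices. So the curvature is non-negative, and $C$ has genus at most $1$ by Gauss--Bonnet. As $S$ carries the non-zero holomorphic form $\eta$, it is not $\P^1$. Thus $C$ is elliptic and $S = \C$.

Now $\tau$ is constant. In the coordinate $z$ of $\C$, the function $|h|$ is then doubly periodic, so $h$ is constant. Finally, the map $S^\circ \to C \subset X$ gives a holomorphic section of the pulled back family which is a leaf. Taking it as origin gives the required trivialization.
\end{proof}

Both $g$ and $\Gamma$ act holomorphically on $X \times_{\P^1} S^\circ$ and permute the leaves. So they act on $A \times S^\circ$ by product maps, which extend to affine automorphisms of $A \times \C$. Here $g$ acts as $g|_A \times \id$, while $\Gamma$ commutes with $g$ and preserves $dw_1 \wedge dw_2 \wedge dz$.

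\begin{lemma}\label{lem35}
The map $(A \times \C)/\Gamma \to \C/\Gamma = \P^1$ is isomorphic to $\overline{X}_3 \to \P^1$. With this identification, $g$ induces an automorphism $g_3$ of $X_3$, and there is a birational map $\psi : X_3 \dashrightarrow X$ over $\P^1$, biregular over $U$, such that $\psi \circ g_3 = g \circ \psi$.
\end{lemma}

\begin{proof}
Suppose $m_b > 1$. Let $\zeta_+, \zeta_-, \zeta$ be the eigenvalues of the linear part of $\sigma_b$ on $V_+$, $V_-$ and $\C$. They are $m_b$-th roots of unity, $\zeta$ is primitive, and
$$\zeta_+\zeta_-\zeta = 1.$$
By Lemma \ref{lem21} (3), $\zeta_+$ and $\zeta_-$ have the same order, which by this equation must be $m_b$. If $m_b$ were even, raising the equation to the power $m_b/2$ would give $(-1)^3 = 1$. So $m_b \ge 3$. On the other hand, the Riemann--Hurwitz formula for $C \to \P^1$ reads
$$\sum_{b \in \Sigma} \Bigl(1 - \frac{1}{m_b}\Bigr) = 2.$$
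Each non-zero term lies in $[2/3, 1)$. So there are exactly three of them, all with $m_b = 3$. Three primitive cube roots of unity with product $1$ are equal. Thus the linear parts of the elements of $\Gamma$ form the scalar group $\langle \omega \rangle$.

The translations in $\Gamma$ form a subgroup $\Gamma_0$ of index $3$, which maps isomorphically onto a lattice in $\C$. So
$$T := (A \times \C)/\Gamma_0 \to E := \C/\Gamma_0$$
is a surjection of complex tori with connected fibers. A generator of $\Gamma/\Gamma_0$ acts on $T$ with linear part $\omega$, and we take one of its fixed points as origin. Then $H_1(T, \Z) \to H_1(E, \Z)$ is a surjection of torsion-free modules, of ranks $3$ and $1$, over the principal ideal domain $\Z[\omega]$. In suitable bases it is the third projection. So $T \to E$ is the third projection $E_\omega^3 \to E_\omega$, which proves the first claim.

The automorphism $g$ descends to $\overline{X}_3$ and lifts to an automorphism $g_3$ of the blow-up. Since $\Gamma$ acts freely on $S^\circ$, we obtain a biholomorphism
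$$\psi : \varphi_3^{-1}(U) = (A \times S^\circ)/\Gamma \to f^{-1}(U)$$
conjugating $g_3$ to $g$.

It remains to see that $\psi$ is algebraic. The isomorphisms $\varphi_3^{-1}(t) \to X_t$ ($t \in U$) which conjugate $g_3$ to $g$ are parametrized, through their graphs, by a locally closed subscheme $J$ of the Hilbert scheme of $X_3 \times_{\P^1} X$ over $U$. For each $t$ there are only countably many of them, as each is determined by its action on $H_1(\,\cdot\,, \Z)$ and on the finite sets of fixed points. So $\dim J \le 1$. The image of the holomorphic section $U \to J$ given by $\psi$ is a closed analytic curve, hence an irreducible component of $J$. Thus this section is algebraic, and so is $\psi$.
\end{proof}

The following lemma finishes the proof of Theorem \ref{main1}.

\begin{lemma}\label{lem36}
$\psi$ is an isomorphism.
\end{lemma}

\begin{proof}
The indeterminacy locus $I$ of $\psi$ is $g_3$-invariant, lies over $\Sigma$, and has dimension at most $1$. By Lemma \ref{lem21} (2), the preimage of $\pi_3(I)$ in each $A \times \{s\}$ is finite. So $\pi_3(I)$ is finite, and every curve in $I$ lies in one of the exceptional planes $P \simeq \P^2$.

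Let $H$ be a very ample divisor on $X$. The corresponding linear system on $X_3$, without fixed components, has base locus $I$. Let $H'$ be a general member. It has non-negative degree on every curve not contained in $I$. Its restriction to each plane $P$ is effective, hence nef. So $H'$ is nef.

Choose a resolution $p : Y \to X_3$ such that $r = \psi \circ p$ is a morphism. Then $p^*H' \sim r^*H + F$, where $F$ is effective with support $p^{-1}(I)$. Since $\psi^{-1}$ contracts no divisor, $F$ is $r$-exceptional. Since $H'$ is nef, the negativity lemma gives $F = 0$. So $\psi$ is a birational morphism. By Subsection \ref{sub23} it is a local isomorphism, hence an isomorphism.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{sect4}

As in \cite{Og24}, we use the following published results on an elliptic fibration $f : X \to B$ of a Calabi-Yau threefold.
\begin{itemize}
\item[(a)] $f$ is birational, as a fibration, to an equidimensional elliptic fibration of a Calabi-Yau threefold (\cite[Appendix A]{Na02}, with \cite{Ko89} for smoothness).
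\item[(b)] There is an effective $\Q$-divisor $\Delta$ with $(B, \Delta)$ klt and $K_B + \Delta \sim_{\Q} 0$. The fibration is of Type $II_0$ if $K_B \sim_{\Q} 0$ (\cite[Lemma 3.5]{Og93} and its proof).
\item[(c)] $d_1(g) = d_1(g_B)$ for $g \in \Bir(f)$. This is the product formula \cite[Theorem 1.1]{DN11}, the relative dynamical degrees being $1$ because the fibers are curves and $g$ is birational.
\end{itemize}

Let $f' : X' \to W$ be $f$ itself if $g \in \Aut(f)$, and the model given by (a) otherwise. In the second case $g^{\pm 1}$ contracts no divisor of $X'$, so by equidimensionality $g_W^{\pm 1}$ contracts no curve of $W$. By Zariski's main theorem, $g_W \in \Aut(W)$ in both cases. Let $\Delta$ be the divisor on $W$ given by (b). Being a klt surface, $W$ is $\Q$-factorial.

By (c) and the Perron--Frobenius theorem for cones \cite{Bi67}, there is a nef class $v \ne 0$ with $g_W^*v = \lambda v$, where $\lambda = d_1(g) > 1$. Put
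$$M := v^\perp \cap N^1(W)_{\Q}.$$
As $g_W$ preserves the intersection form, $(v^2) = 0$ and every invariant rational class lies in $M$. The algebraic unit $\lambda > 1$ is irrational, so $\R v$ contains no non-zero rational class. By the Hodge index theorem, $M$ is negative definite.

The $j$-invariant of the fibers is a $g_W$-invariant rational function on $W$. Its polar divisor is nef and invariant, hence zero. So $j$ is constant.

By negative definiteness, the irreducible curves with class in $M$ are linearly independent, hence finite in number. Their sum $N$ is $g_W$-invariant. It contains the support of $\Delta$, because $v$ is nef and $(v.\Delta) = -(v.K_W) = 0$. For small rational $\epsilon > 0$, the pair $(W, \Delta + \epsilon N)$ is klt, with log canonical class $\epsilon N$. The minimal model program for this surface pair \cite[Theorem 3.47]{KM98} contracts only components of $N$. It stops when the image of $N$ is nef, which by negative definiteness means zero.

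We thus obtain a birational morphism $\nu : W \to B'$ contracting exactly $N$. Then $g_W$ descends to an automorphism $g_{B'}$ with $d_1(g_{B'}) = \lambda$. Moreover $K_{B'} \sim_{\Q} -\nu_*\Delta = 0$, so $\nu \circ f'$ is of Type $II_0$ by (b). This proves both (1) and (2). \qed

\end{document}
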